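\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Holomorphic retracts of convex Reinhardt domains]{On the holomorphic retracts of convex Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every holomorphic retract of a bounded convex Reinhardt domain is biholomorphic to a bounded convex Reinhardt domain. This is a nonlinear form of the theorem of Kalton and Wood on contractive projections. For convex complex ellipsoids, which include the finite-dimensional $\ell^s$ balls, $1\le s<\infty$, we find all the retracts explicitly. This solves a problem of Ghosh and Zwonek for these domains. An example shows that a retract of the unit ball of a general norm need not be biholomorphic to any unit ball.
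\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\C^n$ be a bounded convex domain. A {\bf retract} of $D$ is the range of a holomorphic map $r:D\to D$ with $r\circ r=r$. By a theorem of Vigu\'e \cite{vig}, the retracts are exactly the nonempty fixed point sets of holomorphic self-maps of $D$. The one-dimensional retracts are the complex geodesics of Lempert's theory \cite{lem,jp}.

Much less is known in higher dimensions, even when $D$ is the unit ball of a norm. The retracts of the Euclidean ball are its affine slices \cite{suf}, and those of the polydisc are graphs over smaller polydiscs \cite{hs}. The Lie balls have been treated recently \cite{gz,lie}. All these domains are homogeneous, so a retract can be moved until it contains the origin. In any unit ball, a retract through the origin is biholomorphic to the unit ball of the range of a contractive linear projection \cite{bm,gz}. Without homogeneity this reduction does not reach the other retracts.

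Ghosh and Zwonek \cite{gz} pose the problem of determining, up to biholomorphism, the retracts of a domain on which Lempert's theorem holds. They also ask when a contractively complemented subspace of the tangent space, normed by the Kobayashi metric, is tangent to a retract. As a first case they propose the convex ellipsoids
\[
\El(p)=\Big\{z\in\C^n:\sum_j|z_j|^{2p_j}<1\Big\},\qquad p_j\ge 1/2.
\]
When the $p_j$ are integers, they obtain examples of retracts by lifting affine slices of the Euclidean ball.

Our first result concerns all bounded convex Reinhardt domains, that is, the unit balls of norms for which the standard basis is 1-unconditional. Kalton and Wood \cite{kw} proved that the range of a contractive projection on a complex space with a 1-unconditional basis again has such a basis. We show that, in finite dimensions, linearity can be dropped: every retract of a bounded convex Reinhardt domain is biholomorphic to a domain of the same kind (Theorem \ref{main}). In particular a $k$-dimensional retract carries an effective action of a $k$-dimensional torus, even if no nontrivial rotation of $D$ preserves it.

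The proof occupies the next two sections. We first attach to a retract of any unit ball a distinguished point, whose orbit is a bounded symmetric domain. We then show that in the Reinhardt case this orbit is a product of Euclidean balls, and that the argument of Kalton and Wood applies in the directions normal to it.

In the fourth section we find all the retracts of $\El(p)$ (Theorem \ref{ell}). Up to biholomorphism, those of dimension $k<n$ are the ellipsoids obtained by keeping $k$ of the exponents and changing any number of these to $1$. For example, the $\ell^1$ ball in $\C^3$ retracts onto a copy of the Euclidean ball of $\C^2$. The description also confirms the expectation in \cite{gz} that a contractively complemented subspace need not be tangent to a retract.

The final section shows that Theorem \ref{main} does not come from a general principle reducing retracts to linear ones. We construct a unit ball in $\C^3$ with a retract that is not biholomorphic to the unit ball of any norm.

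We write $\Delta$ for the unit disc, $\B$ for the open Euclidean unit ball of the space at hand, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product.

\section{Projected Vector Fields}

In this section $D$ is the open unit ball of an arbitrary norm on $\C^n$, and $Z=r(D)$ is a retract. Then $Z$ is a closed connected complex submanifold of $D$, and $r'(z)$ is a projection onto $T_zZ$ for $z\in Z$ \cite{ab}. We assume that $k=\dim Z\ge1$.

Let $\kappa$ and $d$ be the Kobayashi metric and distance of $D$. Recall \cite{jp} that $\kappa(z;\cdot)$ is a norm and that $d$ is the associated length distance. Closed $d$-balls are compact, and $d$ is comparable to the Euclidean distance on compact sets. Since $r$ is a left inverse of the inclusion, $\kappa$ and $d$ restrict to the Kobayashi metric and distance of $Z$.

Consequently \cite[Chapter 5]{kob} the identity component $G$ of $\Aut(Z)$ is a Lie group acting properly on $Z$. Its Lie algebra $\mathfrak g$ consists of the complete holomorphic vector fields. Its isotropy groups are compact and act faithfully on the tangent spaces. We regard a vector field on $Z$ as a map $X:Z\to\C^n$ with $X(z)\in T_zZ$, whose flow solves $\dot z=X(z)$.

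The first lemma is a version of the projection principle of Stach\'o \cite{sta} and Kaup \cite{kaup}.

\begin{lemma}\label{flow}
Let $T$ be a linear map on $\C^n$ with $e^{tT}D\subseteq D$ for $t\ge0$. Then the flow $\psi_t$ of the vector field $X(z)=r'(z)Tz$ on $Z$ is defined for all $t\ge0$, and
\[
\psi_t(z)=\lim_{m\to\infty}(r\circ e^{tT/m})^m(z).
\]
\end{lemma}

\begin{proof}
The maps $f_s=r\circ e^{sT}$ take $Z$ into $Z$ and do not increase $d$. Also $f_s(z)=z+sX(z)+O(s^2)$ locally uniformly. Suppose that the trajectory of $z$ exists on $[0,t]$, and put $s=t/m$. Then
\[
d(f_s^m(z),\psi_t(z))\le\sum_{l=0}^{m-1}d\big(f_s(\psi_{ls}(z)),\psi_s(\psi_{ls}(z))\big)=O(ms^2),
\]
which gives the formula. Moreover $d(f_s^m(z),z)\le m\,d(f_s(z),z)\le C_zt$ when $s\le1$, where $C_z$ depends only on $z$. So the trajectory stays in a compact subset of $Z$ for bounded times, and therefore exists for all $t\ge0$.
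\end{proof}

Put $E(z)=r'(z)z$ for $z\in Z$. Taking $T=\pm iI$ shows that $iE\in\mathfrak g$. From now on $\psi_t$, $t\ge0$, denotes the flow of $-E$, obtained by taking $T=-I$.

\begin{lemma}\label{centre}
The field $E$ has exactly one zero $o\in Z$, and $\psi_t\to o$ locally uniformly as $t\to\infty$. The operator $A=E'(o)$ on $T_oZ$ is diagonalizable with positive eigenvalues.
\end{lemma}

\begin{proof}
We use the estimate of Earle and Hamilton \cite{eh}. If $f:\Delta\to D$ is holomorphic and $0<\lambda<1$, then $\lambda f+\frac{1-\lambda}2(f-f(0))$ also maps $\Delta$ into $D$. Hence
\[
\kappa(\lambda z;\lambda\xi)\le\frac{2\lambda}{1+\lambda}\,\kappa(z;\xi)\le\sqrt\lambda\,\kappa(z;\xi).
\]
By Lemma \ref{flow}, $d(\psi_t(z),\psi_t(w))\le e^{-t/2}d(z,w)$. These commuting strict contractions have a unique common fixed point $o$, and they converge to it. This proves the first assertion, and shows that $\psi_t'(o)=e^{-tA}\to0$.

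The flow of $iE$ lies in the compact isotropy group of $o$, so $e^{itA}$ is bounded for $t\in\mathbb R$. Thus $A$ is diagonalizable with real eigenvalues, which must be positive.
\end{proof}

Let $K\subseteq G$ be the isotropy group of $o$, and let $S=G\cdot o$. When $Z$ is itself a unit ball, the following description of $S$ goes back to Kaup and Upmeier \cite{ku}.

\begin{prop}\label{orbit}
The group $K$ is a maximal compact subgroup of $G$. The orbit $S$ is a closed complex submanifold of $Z$, and is either a point or biholomorphic to a bounded symmetric domain. Restriction maps $G$ onto the identity component of $\Aut(S)$.
\end{prop}

\begin{proof}
Since $A$ has positive eigenvalues, $A^{-1}$ is a real polynomial in $A^2$. So $iI$ is a real polynomial in $iA$. It follows that every real subspace of $T_oZ$ invariant under the group $e^{itA}$ is a complex subspace.

Let $H$ be a closed connected subgroup of $G$ containing the flow of $iE$. The orbit $H\cdot o$ is a closed submanifold, because the action is proper. Its tangent space is complex at $o$, hence everywhere, so it is a complex submanifold. This applies to $G$. It also applies to a maximal compact subgroup $H\supseteq K$, since such a subgroup is connected. In that case $H\cdot o$ is a compact connected complex submanifold of $\C^n$, hence a point, and $H=K$.

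Suppose that $S$ is not a point. Let $\bar G$ and $\bar K$ be the quotients of $G$ and $K$ by the compact normal subgroup fixing $S$ pointwise. Let $\mathfrak a$ be an abelian ideal of the Lie algebra of $\bar G$. The space $\mathfrak a(o)=\{X(o):X\in\mathfrak a\}$ is invariant under $e^{itA}$, so it is complex. Since $\mathfrak a$ is abelian, the map
\[
\mathfrak a(o)\to S,\qquad X(o)\mapsto\exp(X)(o),
\]
is well defined, and its differential at $X(o)$ is the restriction of the complex linear map $\exp(X)'(o)$. It is therefore a bounded entire map, and so $\mathfrak a(o)=0$. As $\mathfrak a$ is an ideal and $\bar G$ is transitive on $S$, we get $\mathfrak a=0$. Thus $\bar G$ is semisimple.

A central element of $\bar G$ sends $o$ to a zero of $E$. Hence it fixes $o$, and then all of $S$. So $\bar G$ has trivial centre, and it acts effectively on $S=\bar G/\bar K$, where $\bar K$ is a maximal compact subgroup. This exhibits $S$ as a Riemannian symmetric space of noncompact type with an invariant complex structure. Such a space is Hermitian symmetric, it is biholomorphic to a bounded symmetric domain, and $\bar G$ is the identity component of its automorphism group \cite[Chapters V, VI and VIII]{hel}.
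\end{proof}

\section{The Reinhardt Case}

We now assume that $D$ is a bounded convex Reinhardt domain. Thus, if $z\in D$ and $|w_j|\le|z_j|$ for all $j$, then $w\in D$. We write $\partial_j=\partial/\partial z_j$, and $e_j$ for the standard basis vectors.

The next lemma is the main step. The estimate in its proof is a form of the complex uniform convexity of $L^1$, due to Globevnik \cite{glo}.

\begin{lemma}\label{key}
Let $\varphi:\Delta^2\to D$ and $F:D\to\Delta$ be holomorphic maps with $F(\varphi(\zeta,\eta))=\zeta$. Then for every $j$ and every $\zeta\in\Delta$,
\[
\partial_jF(\varphi(\zeta,0))\,\frac{\partial\varphi_j}{\partial\eta}(\zeta,0)=0.
\]
\end{lemma}

\begin{proof}
Fix $j$, let $M$ be a bound for $|z_j|$ on $D$, and put $b(\zeta)=\frac{\partial\varphi_j}{\partial\eta}(\zeta,0)$. For fixed $\zeta$ let $m_l$ be the mean of $|\varphi_l(\zeta,\eta)|$ over the circle $|\eta|=1/2$. Then $(m_1,\dots,m_n)\in D$ by convexity, and $m_l\ge|\varphi_l(\zeta,0)|$ for all $l$.

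Let $g$ be a unimodular multiple of $\varphi_j(\zeta,\cdot)$ with $g(0)\ge0$. We have $|g|-\re g\ge(\im g)^2/(2M)$. The mean of $\re g$ on the circle is $g(0)$, and by Parseval's identity the mean of $(\im g)^2$ is at least $|g'(0)|^2/8$. Hence
\[
m_j\ge|\varphi_j(\zeta,0)|+\frac{|b(\zeta)|^2}{16M}.
\]
It follows that
\[
h_t(\zeta)=F\Big(\varphi(\zeta,0)+\frac{t\,b(\zeta)^2}{16M}\,e_j\Big),\qquad t\in\Delta,
\]
defines a holomorphic family of self-maps of $\Delta$, with $h_0$ the identity. The function $t\mapsto h_t'(0)$ has modulus at most $1$ and equals $1$ at $t=0$, so it is constant. By the Schwarz lemma every $h_t$ is the identity. Differentiating at $t=0$ gives $\partial_jF(\varphi(\zeta,0))\,b(\zeta)^2=0$.
\end{proof}

\begin{prop}\label{balls}
A bounded symmetric domain that is biholomorphic to a retract of $D$ is biholomorphic to a product of Euclidean balls.
\end{prop}

\begin{proof}
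Otherwise it has an irreducible factor $U$ of rank at least two, and there are holomorphic maps $\varphi:U\to D$ and $\rho:D\to U$ with $\rho\circ\varphi=\mathrm{id}$. We use the following facts about the Harish-Chandra realization \cite{loos}. The domain $U$ is the unit ball of a norm, and a compact connected group $H$ of linear isometries acts irreducibly on the underlying space. Since the rank is at least two, there are vectors $u,v$ with $\|\zeta u+\eta v\|=\max(|\zeta|,|\eta|)$ for all $\zeta,\eta\in\C$.

Choose a functional $f$ of norm one with $f(u)=1$ and $f(v)=0$. Put $W_j=\partial_j\rho(\varphi(0))$ and $\ell_j=\varphi_j'(0)$. For $g\in H$, apply Lemma \ref{key} to the maps $\varphi(g(\zeta u+\eta v))$ and $f\circ g^{-1}\circ\rho$. At $\zeta=0$ it gives
\[
f(g^{-1}W_j)\,\ell_j(gv)=0.
\]
Both factors are real analytic on the connected group $H$, so one of them vanishes identically. By irreducibility, for each $j$ either $W_j=0$ or $\ell_j=0$. But the chain rule gives $\sum_j\ell_j(\xi)W_j=\xi$ for all $\xi$, a contradiction.
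\end{proof}

The following lemma is a finite-dimensional form of the argument of Kalton and Wood \cite{kw}.

\begin{lemma}\label{rankone}
Let $\mathfrak l$ be a real Lie algebra of skew-adjoint operators on a finite-dimensional Hilbert space $N$. Suppose that the vectors $v$ with $ivv^*\in\mathfrak l$ span $N$. Then there is an orthonormal basis of $N$ consisting of such vectors.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be a maximal orthonormal family of such vectors. If it is not a basis, choose $v$ with $ivv^*\in\mathfrak l$ whose component $v'$ orthogonal to the family is nonzero. Conjugation by the torus generated by the operators $iu_lu_l^*$ preserves $\mathfrak l$. Averaging $ivv^*$ over this torus gives
\[
i\sum_l|\langle v,u_l\rangle|^2u_lu_l^*+iv'(v')^*\in\mathfrak l.
\]
So $iv'(v')^*\in\mathfrak l$, contrary to maximality.
\end{proof}

\begin{theorem}\label{main}
Let $Z$ be a retract of dimension $k\ge1$ of a bounded convex Reinhardt domain $D\subseteq\C^n$. Then there is a point $o\in Z$ such that:
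\begin{enumerate}
\item[(i)] the normed space $(T_oZ,\kappa(o;\cdot))$ has a 1-unconditional basis,
\item[(ii)] $Z$ is biholomorphic to the open unit ball of this space.
\end{enumerate}
In particular, $Z$ is biholomorphic to a bounded convex Reinhardt domain in $\C^k$.
\end{theorem}

\begin{proof}
Let $o$, $K$ and $S$ be as in the previous section. The vector fields $V_j=\partial_jr|_Z$ are tangent to $Z$, and
\begin{equation}\label{sum}
\sum_j\xi_jV_j(o)=\xi\qquad(\xi\in T_oZ).
\end{equation}
Lemma \ref{flow}, applied to the rotations of the $j$-th coordinate, shows that $X_j=iz_jV_j$ belongs to $\mathfrak g$. Hence $X_j$ is tangent to $S$. Let $J$ be the set of those $j$ for which $z_j$ does not vanish identically on $S$. For $j\in J$, the field $V_j$ is tangent to $S$ on a dense subset of $S$, and therefore on all of $S$. For $j\notin J$, the field $X_j$ vanishes on $S$.

We first show that $S$ is a retract of $D$. Let $P_J$ be the coordinate projection corresponding to $J$, and let $S'$ be the fixed point set of $r\circ P_J:D\to D$. Then $S\subseteq S'$, and $S'$ is a retract by Vigu\'e's theorem \cite{vig}. If $\xi\in T_oS'$, then
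\[
\xi=r'(o)P_J\xi=\sum_{j\in J}\xi_jV_j(o)\in T_oS.
\]
So $S$ is open and closed in the connected manifold $S'$, and $S=S'$.

Next we show that the Lie algebra $\mathfrak k$ of $K$ has rank at least $k$. Let $\mathfrak n\subseteq\mathfrak k$ be the ideal of fields vanishing on $S$. By Propositions \ref{orbit} and \ref{balls}, $S$ is a point or a product of Euclidean balls, and $\mathfrak k/\mathfrak n$ is the Lie algebra of the corresponding product of unitary groups. Thus $\mathfrak k/\mathfrak n$ has rank $\dim S$.

Give $N=T_oZ/T_oS$ a $K$-invariant inner product, and let $\mathfrak l$ be the image of $\mathfrak n$ in its action on $N$. For $j\notin J$ we have $X_j\in\mathfrak n$ and $X_j'(o)\xi=i\xi_jV_j(o)$. So these fields act on $N$ by skew-adjoint operators of rank at most one. The operators add up to $iI$, by (\ref{sum}) and because $V_j(o)\in T_oS$ for $j\in J$. By Lemma \ref{rankone}, $\mathfrak l$ has rank $\dim N$. Ideals of compact Lie algebras are direct summands, so
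\[
\operatorname{rank}\mathfrak k=\operatorname{rank}(\mathfrak k/\mathfrak n)+\operatorname{rank}\mathfrak n\ge\dim S+\dim N=k.
\]

Let $\mathbb T$ be a maximal torus of $K$ containing the flow of $iE$. It has dimension at least $k$ and acts faithfully on $T_oZ$. In a suitable basis, it therefore acts as the group of all diagonal unitary matrices. Following H.~Cartan's method of linearization, define
\[
h(z)=\int_{\mathbb T}g'(o)^{-1}r'(o)\big(g(z)-o\big)\,dg\qquad(z\in Z).
\]
This is a bounded holomorphic map of $Z$ into $T_oZ$, with $h(o)=0$, $h'(o)=I$ and $h\circ g=g'(o)h$ for $g\in\mathbb T$. Differentiating along the flow of $iE$ gives $h'(z)E(z)=Ah(z)$. Hence
\[
h=e^{tA}\circ h\circ\psi_t\qquad(t\ge0).
\]
Each $\psi_t$ is an injective immersion. By Lemma \ref{centre}, for large $t$ it carries any given compact set into a neighbourhood of $o$ on which $h$ is an injective immersion. Thus $h$ maps $Z$ biholomorphically onto a bounded Reinhardt domain $\Omega$ containing $0$.

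Since $Z$ is Stein, $\Omega$ is pseudoconvex. A pseudoconvex Reinhardt domain containing $0$ is balanced, and a pseudoconvex balanced domain is the unit ball of its own Kobayashi metric at $0$ \cite{jp}. As $h'(o)=I$, we conclude that $\Omega=\{\xi\in T_oZ:\kappa(o;\xi)<1\}$. This proves (i) and (ii).
\end{proof}

\begin{remark}
The proof of Lemma \ref{key} uses arithmetic means of moduli, for which logarithmic convexity is not enough. We do not know whether every retract of a bounded pseudoconvex complete Reinhardt domain is biholomorphic to a Reinhardt domain.
\end{remark}

\section{Ellipsoids}

In this section $p=(p_1,\dots,p_n)$ with all $p_j\ge1/2$. We first construct a family of retracts of $\El(p)$, and then show that there are no others of dimension at least two.

\begin{defn}\label{std}
Let $I_0,I_1,\dots,I_s$ be disjoint subsets of $\{1,\dots,n\}$, where $s\ge0$ and $I_0$ may be empty. Suppose that we are given:
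\begin{enumerate}
\item[(a)] an affine subspace $L\subseteq\C^{I_0}$ meeting $\B$, such that $x_j$ has no zero on $L\cap\B$ whenever $j\in I_0$ and $p_j\ne1$, together with holomorphic branches $\sigma_j(x)=x_j^{1/p_j}$, $j\in I_0$, on $L\cap\B$;
\item[(b)] for $1\le l\le s$, a number $q_l\ne1$ such that $p_j=q_l$ for all $j\in I_l$, and nonzero constants $c_j$ with $\sum_{j\in I_l}|c_j|^{2q_l}=1$.
\end{enumerate}
Put
\[
\Omega=\Big\{(x,w)\in L\times\C^s:|x|^2+\sum_l|w_l|^{2q_l}<1\Big\}.
\]
Define $\Phi:\Omega\to\El(p)$ by $\Phi_j=\sigma_j(x)$ for $j\in I_0$, by $\Phi_j=c_jw_l$ for $j\in I_l$ with $l\ge1$, and by $\Phi_j=0$ for the remaining $j$. We call $\Phi(\Omega)$ a {\bf standard subset} of $\El(p)$.
\end{defn}

For $s=0$ and integer exponents these are the examples of \cite{gz}. There the retraction is built from the map $z\mapsto(z_j^{p_j})$, which is not available for other exponents. We define it implicitly instead, adapting Lempert's construction \cite{lem} of a left inverse to a geodesic.

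\begin{lemma}\label{zero}
Let $U\subseteq\C^m$ be a smoothly bounded convex domain with outer unit normal $\nu$, and let $D$ be a domain. Let $\Gamma$ be a holomorphic map from a neighbourhood of $D\times\overline U$ to $\C^m$, with $\re\langle\Gamma(z,x),\nu(x)\rangle<0$ for $z\in D$ and $x\in\partial U$. Then $\Gamma(z,\cdot)$ has exactly one zero in $U$, and this zero depends holomorphically on $z$.
\end{lemma}

\begin{proof}
For $x_0\in U$, the map $x\mapsto x_0-x$ satisfies the same boundary inequality. The linear homotopy to this map shows that $\Gamma(z,\cdot)$ has degree $1$ on $U$. Its zero set in $U$ is a compact analytic set, hence finite. The degree is the sum of the multiplicities of the zeros. Each multiplicity is positive, and equals $1$ only if the derivative is invertible. Now apply the implicit function theorem.
\end{proof}

\begin{prop}\label{suff}
Every standard subset of $\El(p)$ is a retract, and $\Phi$ maps $\Omega$ biholomorphically onto it.
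\end{prop}

\begin{proof}
We need a holomorphic map $R:\El(p)\to\Omega$ with $R\circ\Phi=\mathrm{id}$. Suppose first that the coordinates in (a) with $p_j\ne1$ have no zeros on $L\cap\overline\B$, so that the $\sigma_j$ extend to a neighbourhood of this set in $L$. For $z\in\El(p)$ define $y=y(z,x)\in\C^{I_0}$ by
\[
y_j=p_jx_j\Big(\frac{z_j}{\sigma_j(x)}-1\Big),
\]
which is to be read as $z_j-x_j$ if $p_j=1$. By the convexity of $t\mapsto t^{2p_j}$,
\[
2\re(y_j\bar x_j)\le2p_j|\sigma_j|^{2p_j-1}(|z_j|-|\sigma_j|)\le|z_j|^{2p_j}-|x_j|^2.
\]
With $h_0(z)=\sum_{j\in I_0}|z_j|^{2p_j}<1$, this gives
\begin{equation}\label{young}
2\re\langle y,x\rangle\le h_0(z)-|x|^2.
\end{equation}

Let $a$ be the point of $L$ nearest to $0$, let $P$ be the orthogonal projection onto $L-a$, and put $\rho^2=1-|a|^2$. Set
\[
\theta=\rho^{-2}\langle y,a\rangle,\qquad\Gamma(z,x)=Py+\theta\,(x-a)\in L-a.
\]
Since $\rho^2-|x-a|^2=1-|x|^2$ on $L$, we have
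\begin{equation}\label{ident}
\langle y,x\rangle=\langle\Gamma(z,x),x-a\rangle+\theta\,(1-|x|^2).
\end{equation}
By (\ref{young}) and (\ref{ident}), $\re\langle\Gamma(z,x),x-a\rangle<0$ when $|x|=1$. Lemma \ref{zero} shows that $\Gamma(z,\cdot)$ has a unique zero $x(z)\in L\cap\B$, which is holomorphic in $z$. (If $L$ is a point, simply take $x(z)=a$.) At this zero, (\ref{young}) and (\ref{ident}) give
\[
0<1-h_0(z)\le(1-|x|^2)(1-2\re\theta)\le(1-|x|^2)\,|1-\theta|^2.
\]
In particular $\re\theta<1/2$, so the principal powers of $1-\theta$ are holomorphic in $z$.

For $1\le l\le s$, let $f_l$ be a functional of norm one on $\ell^{2q_l}(I_l)$ taking the value $1$ at $(c_j)_{j\in I_l}$. Put
\[
w_l(z)=(1-\theta)^{-1/q_l}f_l\big((z_j)_{j\in I_l}\big).
\]
Then $\sum_l|w_l(z)|^{2q_l}<|1-\theta|^{-2}(1-h_0(z))\le1-|x(z)|^2$, so $R=(x,w)$ maps $\El(p)$ into $\Omega$. If $z=\Phi(x,w)$, then $y(z,x)=0$. Hence $x(z)=x$, $\theta=0$ and $w(z)=w$.

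In the general case, apply this to $tL$ with the branches $t^{1/p_j}\sigma_j(x/t)$, where $t>1$ is close to $1$. By Montel's theorem the resulting maps converge, along a sequence $t\to1$, to a holomorphic map $R:\El(p)\to\overline\Omega$ with $R\circ\Phi=\mathrm{id}$. The composition of $|x|^2+\sum_l|w_l|^{2q_l}$ with $R$ is plurisubharmonic, at most $1$, and not identically $1$. So $R$ takes values in $\Omega$.
\end{proof}

A {\bf geodesic} is a holomorphic map $\varphi:\Delta\to\El(p)$ with a holomorphic left inverse. We need two results of Jarnicki, Pflug and Zeinstra \cite{jpz}; see also \cite{jp}. First, there is exactly one geodesic, up to reparametrization, through two given points, or through a given point in a given direction. Second, a geodesic with no identically vanishing component has the form
\begin{equation}\label{geo}
\varphi_j(\lambda)=a_j\Big(\frac{\lambda-\alpha_j}{1-\bar\alpha_j\lambda}\Big)^{\epsilon_j}\Big(\frac{1-\bar\alpha_j\lambda}{1-\bar\alpha_0\lambda}\Big)^{1/p_j},
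\end{equation}
where $a_j\ne0$, $\epsilon_j\in\{0,1\}$, $|\alpha_0|<1$, $|\alpha_j|\le1$, and $|\alpha_j|<1$ if $\epsilon_j=1$.

Suppose that a geodesic $\varphi$ passes through two points of a retract $Z=r(\El(p))$, or is tangent to $Z$ at a point. By the Schwarz lemma $r\circ\varphi$ is a geodesic with the same data. Uniqueness then shows that $\varphi(\Delta)\subseteq Z$.

\begin{lemma}\label{indep}
For $0<|\alpha|<1$ and $q>0$, $q\ne1$, let $u_{\alpha,q}$ be a branch of $(\lambda-\alpha)^q(1-\bar\alpha\lambda)^{1-q}$ near $\lambda=0$. These germs are linearly independent modulo the polynomials of degree at most one.
\end{lemma}

\begin{proof}
We have
\[
u_{\alpha,q}''=q(q-1)(1-|\alpha|^2)^2(\lambda-\alpha)^{q-2}(1-\bar\alpha\lambda)^{-1-q}.
\]
Given a nontrivial linear relation among these second derivatives, choose an $\alpha$ occurring in it and continue the relation analytically towards $1/\bar\alpha$. The terms with other values of $\alpha$ stay bounded. Among the rest, the term with the largest $q$ tends to infinity faster than all the others. This is impossible.
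\end{proof}

\begin{theorem}\label{ell}
The retracts of $\El(p)$ are its points, the images of its geodesics, and its standard subsets.
\end{theorem}

\begin{proof}
It remains to show that a retract $Z$ of dimension $k\ge2$ is standard. After discarding coordinates, we may assume that no $z_j$ vanishes identically on $Z$.

We begin by straightening $Z$ near one point. Apply the maximum principle to $z_1\cdots z_n$ on $Z$. It gives points of $Z$ arbitrarily close to $\partial\El(p)$ whose coordinates are all bounded away from zero. So there is $z^0\in Z$ with
\[
1-\sum_j|z^0_j|^{2p_j}<\min_j|z_j^0|^{2p_j}.
\]
Let $\pi$ be a branch of $z\mapsto(z_j^{p_j})$ near $z^0$, let $\sigma$ be its inverse, and put $x^0=\pi(z^0)$. Let $M$ be the germ of $\pi(Z)$ at $x^0$, and let $\Lambda=x^0+T_{x^0}M$.

Since $k\ge2$, there is a nonzero $v\in T_{x^0}M$ orthogonal to $x^0$. The closed disc $(x^0+\C v)\cap\overline\B$ has centre $x^0$ and radius $(1-|x^0|^2)^{1/2}$, so it misses the coordinate hyperplanes. The closed discs in all nearby directions $v\in T_{x^0}M$ miss them too. By Proposition \ref{suff}, the continuation of $\sigma$ maps each of the corresponding open discs onto a geodesic. This geodesic is tangent to $Z$ at $z^0$, so it lies in $Z$. Thus $M$ contains the germs of the lines $x^0+\C v$ for an open set of $v\in T_{x^0}M$.

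If a holomorphic germ vanishes on $M$, its homogeneous Taylor components therefore vanish on an open subset of $T_{x^0}M$. So the germ vanishes on $\Lambda$. It follows that $M$ is the germ of $\Lambda$ at $x^0$. The identity $r\circ\sigma=\sigma$ on $\Lambda$ persists under continuation in the connected set
\[
\Lambda^*=\{x\in\Lambda\cap\B:x_1\cdots x_n\ne0\}.
\]
As $\Lambda^*$ is dense in $\Lambda\cap\B$ and $Z$ is closed, we obtain:
\begin{equation}\label{lift}
\text{for every $x\in\Lambda\cap\B$ there is $z\in Z$ with $|z_j|^{p_j}=|x_j|$ for all $j$.}
\end{equation}

Now suppose that $p_j\ne1$ and that $x_j$ has a zero on $\Lambda\cap\B$. Let $I$ be the set of indices $i$ such that $x_i=\gamma_ix_j$ on $\Lambda$ for some constant $\gamma_i$, necessarily nonzero. At a generic point of $\Lambda\cap\B\cap\{x_j=0\}$, the coordinates that vanish are exactly those indexed by $I$. By (\ref{lift}), some $z^1\in Z$ has the same property.

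Let $\varphi$ be the geodesic with $\varphi(0)=z^0$ and $\varphi(\beta)=z^1$ for some $\beta\in\Delta$. It lies in $Z$ and has the form (\ref{geo}), with $\alpha_i\ne0$ whenever $\epsilon_i=1$. Moreover $i\in I$ if and only if $\epsilon_i=1$ and $\alpha_i=\beta$. For $i\in I$, the relation $x_i=\gamma_ix_j$ gives
\[
p_i\,\varphi_i'/\varphi_i=p_j\,\varphi_j'/\varphi_j
\]
near $0$, and hence on $\Delta$. Comparing residues at $\beta$, we find that $p_i=p_j$.

Near $0$, the function $(1-\bar\alpha_0\lambda)\pi_i(\varphi(\lambda))$ is a polynomial of degree at most one if $\epsilon_i=0$ or $p_i=1$. Otherwise it is a nonzero multiple of $u_{\alpha_i,p_i}$. By Lemma \ref{indep}, the function $x_j$ on $\Lambda$ is not a linear combination of $1$ and the $x_i$ with $i\notin I$. So $\Lambda$ has a direction vector whose $j$-th coordinate is $1$ and whose coordinates outside $I$ vanish. This vector must be $\gamma=(\gamma_i)_{i\in I}$. Hence $\Lambda$ is the product of $\C\gamma$ and an affine subspace in the other coordinates.

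Let $I_1,\dots,I_s$ be the distinct sets $I$ that arise in this way. They are disjoint, and we let $I_0$ be the complement of their union. Then
\[
\Lambda=L\times\C\gamma^{(1)}\times\dots\times\C\gamma^{(s)},
\]
where $L\subseteq\C^{I_0}$ is as in Definition \ref{std}(a). Choose the branches on $L\cap\B$ that continue $\sigma$, and let $(c_j)_{j\in I_l}$ be the normalization of $(z^0_j)_{j\in I_l}$. The resulting standard subset has dimension $k$, and an open piece of it through $z^0$ is mapped by $\pi$ into $\Lambda$, and so lies in $Z$. Both sets are closed connected $k$-dimensional complex submanifolds of $\El(p)$. Therefore they coincide.
\end{proof}

\begin{corollary}\label{types}
Let $1\le k<n$. Up to biholomorphism, the $k$-dimensional retracts of $\El(p)$ are exactly the ellipsoids $\El(q_1,\dots,q_k)$ with $q_l\in\{1,p_{j_l}\}$ for some distinct indices $j_1,\dots,j_k$.
\end{corollary}

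\begin{proof}
For $k=1$ all these manifolds are discs. In general, the domain $\Omega$ of Definition \ref{std} is affinely equivalent to $\El(1,\dots,1,q_1,\dots,q_s)$, where $1$ occurs $\dim L$ times. This gives one direction.

Conversely, let $I_1,\dots,I_s$ be the singletons $\{j_l\}$ for which $q_l\ne1$, and let $I_0$ consist of the other $n-s$ indices. Choose $a\in\C^{I_0}$ with $0<1-|a|^2<\min_j|a_j|^2$. Since $k-s\le n-s-1$, we may take for $L$ a $(k-s)$-dimensional affine subspace through $a$ and orthogonal to $a$. No coordinate vanishes on $L\cap\B$, so Proposition \ref{suff} applies.
\end{proof}

If $Z$ is a retract and $z\in Z$, then $r'(z)$ is a projection onto $T_zZ$ that is contractive for $\kappa(z;\cdot)$. Ghosh and Zwonek \cite{gz} expected that this necessary condition on a subspace would not be sufficient, even when geodesics are unique. It fails to be sufficient in every three-dimensional $\ell^s$ ball with $1\le s<\infty$, $s\ne2$.

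\begin{corollary}
Let $q\ge1/2$, $q\ne1$, and let $z^0=(c,c,0)\in\El(q,q,q)$, where $c>0$ and $2c^q<1$. The plane $V=\{\xi:\xi_1+\xi_2=0\}$ is the range of a projection that is contractive for $\kappa(z^0;\cdot)$, but it is not the tangent space at $z^0$ of any retract.
\end{corollary}

\begin{proof}
The linear automorphism $T(z)=(z_2,z_1,-z_3)$ fixes $z^0$. So $(I-T)/2$ is a contractive projection, and its range is $V$.

Suppose that a standard subset through $z^0$ has tangent space $V$ there. For $l\ge1$, the vector obtained from $z^0$ by setting the coordinates outside $I_l$ equal to zero is tangent to it. This vector does not belong to $V$ if $I_l$ contains $1$ or $2$. Also $3\notin I_0$, because $z^0_3=0$. Hence $I_0=\{1,2\}$. Then $L$ contains a point $(x_1,x_2)$ with $|x_1|=|x_2|=c^q$. Since $(1,-1,0)\in V$, it has the direction vector $(x_1,-x_2)$. So $L\cap\B$ contains $(2x_1,0)$, contrary to Definition \ref{std}(a).
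\end{proof}

\section{General Norms}

The results of the second section hold for every unit ball, and one might hope that part (ii) of Theorem \ref{main} does too. The obstruction is that the operator $A$ need not be a multiple of the identity.

\begin{prop}
There is a norm on $\C^3$ whose open unit ball has a retract that is not biholomorphic to the unit ball of any norm.
\end{prop}

\begin{proof}
Let $A=\operatorname{diag}(2,3)$ and, for small $\varepsilon>0$, let
\[
U=\{x\in\C^2:|x|<2,\ |x|^2+\varepsilon\re(x_1^3\bar x_2^2)<1\}.
\]
This is a smoothly bounded strongly convex domain. So, if $\nu$ is its outer unit normal, there is $c>0$ with
\[
\re\langle x-x',\nu(x)\rangle\ge c\,|x-x'|^2\qquad(x\in\partial U,\ x'\in U).
\]
Since $U$ is invariant under $e^{itA}$, the number $b(x)=\langle Ax,\nu(x)\rangle$ is real. For small $\varepsilon$ we have $b\ge1$ on $\partial U$. Fix $M>\max(2,1/c)$, and for $z=(z_0,z')\in\C\times\C^2$ put
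\[
\|z\|=\max_{x\in\partial U}\frac{|\langle z'+z_0(MAx-x),\nu(x)\rangle|}{Mb(x)}.
\]
Suppose that $\|z\|=0$. Replacing $x$ by $e^{itA}x$ and averaging in $t$ gives $z_0(Mb(x)-\langle x,\nu(x)\rangle)=0$. Hence $z_0=0$, and then $z'=0$. So we have a norm, and we let $D$ be its open unit ball.

For $x'\in U$ and $x\in\partial U$,
\[
|Mb(x)-\langle x-x',\nu(x)\rangle|^2\le M^2b(x)^2-(2Mc-1)|x-x'|^2<M^2b(x)^2.
\]
Thus $\{1\}\times U\subseteq D$. The map
\[
\Gamma(z,x)=z'+z_0(MAx-x)-MAx
\]
satisfies the hypothesis of Lemma \ref{zero}, and $\Gamma((1,x'),x)=x'-x$. Therefore $\{1\}\times U$ is a retract of $D$.

Suppose that $f$ maps $U$ biholomorphically onto the unit ball $B$ of a norm on $\C^2$. By Proposition \ref{orbit}, applied to the identity map of $B$, the isotropy group of $0$ is a maximal compact subgroup of the identity component of $\Aut(B)$. Every compact subgroup is conjugate to a subgroup of it. After composing $f$ with an automorphism, we may therefore assume that the maps $f\circ e^{itA}\circ f^{-1}$ fix $0$. Then $f(0)=0$, and these maps are linear by Cartan's theorem.

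Replacing $B$ by a linear image, we may also assume that $f'(0)=I$. Then $f$ commutes with $e^{itA}$. The only monomials $x_1^ix_2^j$ with $2i+3j$ equal to $2$ or $3$ are $x_1$ and $x_2$, so $f$ is the identity and $U=B$. But $U\ne-U$, a contradiction.
\end{proof}

\end{document}
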